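\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\bR}{\mathbb R}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\cB}{\mathcal B}
\newcommand{\bk}{\mathbf k}
\newcommand{\bq}{\mathbf q}
\newcommand{\bx}{\mathbf x}
\newcommand{\I}{\mathrm i}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\de}{\delta}
\newcommand{\om}{\omega}
\newcommand{\Si}{\Sigma}
\newcommand{\del}{\partial}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title{Singular Fermi Surfaces in Two Dimensions.\\
A Short Proof of the Feldman--Salmhofer Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
Feldman and Salmhofer proved that, when a two--dimensional Fermi surface
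passes through Van Hove points, the self--energy remains $C^1$ in the
spatial momentum in every order of renormalized perturbation theory,
although its frequency derivative can diverge. We give a short proof.
It uses no sums over scales, no tree expansion and no estimates of overlap
lengths. A self--energy skeleton with one line removed splits into two
spanning trees, so the Cauchy--Schwarz inequality reduces all orders to one
convolution estimate. The no--nesting hypothesis is not needed.
We also obtain the second--order asymptotics at a saddle point from a single
change of variables, and correct two details of their statement.
\end{abstract}

\tableofcontents

\section{Introduction}

A Van Hove point is a point of the Fermi surface at which the band function
$e$ is stationary. In \cite{FS2}, Feldman and Salmhofer studied the effect
of such points on the self--energy $\Si$ in two dimensions. They showed that
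each order of $\Si$ has a bounded, continuous spatial gradient, and has a
continuous frequency derivative outside the closed group generated by the
Van Hove points. For $e(\bk)=k_1k_2$ they found that the frequency derivative
and the mixed spatial derivative of the second--order term diverge like
$(\log|\om|)^2$.

Their proof has three parts. The first estimates, case by case, the length
of the Fermi curve lying near one of its translates. The second inserts
these estimates into the multiscale tree expansion of \cite{FST1,FS1}.
The third evaluates several four--dimensional integrals. The result is
surveyed in \cite{S18}; we know of no other proof.

Here all three parts are replaced. The geometry enters through the Fourier
decay of one measure on the Fermi curve (Section \ref{sec:FS}).
Graphs of arbitrary order are bounded by the Cauchy--Schwarz inequality, and
renormalization is an induction on the order (Section \ref{sec:reg}).
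Both logarithmic coefficients come from the same parametrization
(Section \ref{sec:sing}). No estimate from \cite{FST1,FS1,FS2} is used.
Beyond basic analysis and the Feynman rules, we need only the lemmas of Morse
and van der Corput.

Several ingredients are borrowed. That overlapping loops improve power
counting is the idea of \cite{FST1}. From \cite{FS2} we keep three
observations: a differentiated line lies on two loops, a spatial derivative
brings a factor $\nabla e$, and momentum conservation restricts the places
where the frequency derivative can be singular. Skeleton expansions go back
at least to \cite{LW}. Differentiating with respect to a cutoff is
Polchinski's method \cite{P}, which was applied to Fermi surfaces in
\cite{S98}. Erd\H os and Salmhofer \cite{ES} bounded integrals with several
denominators by the Fourier decay of level sets; see also \cite{L}.
The splitting of a graph into spanning trees is due to Tutte and
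Nash-Williams \cite{T,NW}, and such splittings of four--regular Feynman graphs
are studied in \cite{PY}. Our contribution is to use the splitting in place
of the multiscale analysis, for the improved power counting as well as the
ordinary one.

Two details of the second--order statement in the arXiv version of
\cite{FS2} need correction. The coefficient of the mixed derivative is
$4\log2-2$, not $4\log2+2$. The corrected value matches the ratio
$(\log2-\frac12):\log2$ reported by Irkhin, Katanin and Katsnelson
\cite[eq.~(5)]{IKK}. Also, the logarithmic bound on the pure second
derivatives must be read as a bound on their real parts, which is what
\cite[Lemma 5.3]{FS2} asserts. We show that the real parts vanish, and in
Appendix \ref{app:im} that the bound is false for the imaginary parts.

\section{Main Results}

We first list the hypotheses and define the expansion. The theorem is stated
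in Section \ref{ssec:thm}.

\subsection{Hypotheses on the dispersion relation}

Let $\cB=\bR^2/2\pi\bZ^2$ and $S=\{\bk\in\cB: e(\bk)=0\}$. We assume the
following, for some integer $\nu\ge2$.
\begin{itemize}
\item[\bf A1] $e\in C^{\nu+2}(\cB,\bR)$. The set
$Z=\{\bk\in S:\nabla e(\bk)=0\}$ is finite and nonempty, and its points are
nondegenerate saddles.
\item[\bf A2] If the graph of a $C^\nu$ function $h$, over either coordinate
axis, lies in $S$, then $h'',\dots,h^{(\nu)}$ have no common zero.
\end{itemize}
These follow from H1--H5 of \cite{FS2}, with $\nu+2$ the degree of smoothness
assumed there. We do not use the no--nesting condition H6. The interaction is
$\lambda\hat v$ with $\hat v\in C^1(\cB,\bR)$. We write $V$ for the subgroup
of $\cB$ generated by $Z$.

\subsection{The renormalized expansion}

For $k=(k_0,\bk)\in\bR\times\cB$ and $0<\de\le1$, the propagator with
infrared cutoff $\de$ is
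\[
C^\de(k)=\frac{U(|z|^2)\,\chi(|z|^2/\de^2)}{z},\qquad z=\I k_0-e(\bk).
\]
Here $\chi$ is smooth and real, vanishes near $0$ and equals $1$ on
$[1,\infty)$. The function $U$ is either a smooth, real, compactly supported
ultraviolet cutoff, as in \cite{FS2}, or identically $1$.

All vertices of our graphs have four legs. The \emph{legs} of a set $A$ of
vertices are the external legs attached to $A$ and the lines joining $A$ to
its complement. Their number is even. A connected graph is a \emph{skeleton}
if every nonempty proper set of vertices has at least four legs.

For a two--legged graph with external momentum $q$, let $\mu_q$ be the usual
measure on the line momenta $(k_a)$ that obey momentum conservation. For
\emph{any} spanning tree $T$, the momenta $k_a$ with $a\notin T$ are free
coordinates, and $\dd\mu_q=\prod_{a\notin T}\dd k_a$. In these coordinates
$q$ flows only along the path in $T$ that joins the external legs.

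Removing the maximal two--legged insertions from a one--particle irreducible
two--legged graph leaves a unique skeleton. The renormalized expansion is
therefore generated by the following identities between formal power series:
\begin{align}
\Si^\de(q)&=\sum_\Gamma\lambda^{n(\Gamma)}
  \int W_\Gamma\prod_a G^\de(k_a)\dd\mu_q,
  \qquad K^\de(\bq)=\Si^\de(0,\bq),\label{eq:skel}\\
G^\de&=C^\de\sum_{p\ge0}\big[(\Si^\de-K^\de)C^\de\big]^p.\label{eq:dyson}
\end{align}
The sum is over two--legged skeletons, and $n(\Gamma)$ counts vertices.
The factor $W_\Gamma$ contains the interactions, spin sums and numerical
constants. It is a real $C^1$ function of the spatial momenta. When
$n(\Gamma)=1$, the frequency integral carries the usual factor
$\mathrm e^{\I k_00+}$. The counterterm $K^\de$ is the one of \cite{FS1,FS2},
where localization means evaluation at zero frequency.

A subscript $r$ denotes the coefficient of $\lambda^r$. The equations
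determine $G_0,\Si_1,G_1,\Si_2,\dots$ in this order. A connected Green
function with four or more legs is a sum over skeletons with $G^\de$ on all
lines and legs.

The model case of \cite[Section 5]{FS2} is $e(x,y)=xy$ with a local
interaction. Let $\bq=(\xi,\eta)$, $\bk_i=(x_i,y_i)$ and
$\bk_1=\bq-\bk_2-\bk_3$. Put $E_i=x_iy_i$ and $f_i=f(E_i)$, where
$f(E)=(1+\mathrm e^{\beta E})^{-1}$. With $Q=[-1,1]^2$, the second--order
self--energy at $\om\ne0$ is
\begin{equation}\label{eq:model}
\Si_2^\beta(\om,\bq)=\int_{Q\times Q}NR\dd\bk_2\dd\bk_3,
\end{equation}
where
\[
N=f_2(1-f_1)(1-f_3)+(1-f_2)f_1f_3,\qquad
R=\frac1{\I\om-E_1+E_2-E_3}.
\]
This is the integral of \cite{FS2}, with the Bose function eliminated and the
sign of $\bk_2$ reversed. As there, a derivative of $\Si_2$ in the model case
means the limit as $\beta\to\infty$ of that derivative of $\Si_2^\beta$.

\subsection{Main theorem}\label{ssec:thm}

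\begin{theorem}\label{th:main}
Assume {\bf A1} and {\bf A2}, and let $r\ge1$. As $\de\to0$, $K_r^\de$
converges in $C^1(\cB,\bR)$. The order $r$ term of each connected Green
function, amputated or not, converges locally in $L^1$ as a function of the
independent external momenta.
\begin{enumerate}
\item $\Si_r^\de$ and its spatial gradient converge uniformly on
$\bR\times\cB$. The limit $\Si_r(\om,\bk)$ is $C^1$ in $\bk$, and
\[
\|\Si_r\|_\infty+\|\nabla\Si_r\|_\infty<\infty .
\]
If $\bk\notin\overline V$, then $\om\mapsto\Si_r(\om,\bk)$ is $C^1$ on $\bR$.
\item In the model case \eqref{eq:model}, as $\om\to0$,
\begin{align*}
\im\del_\om\Si_2(\om,0)&=-4\log2\;(\log|\om|)^2+O(|\log|\om||),\\
\re\del_\xi\del_\eta\Si_2(\om,0)&=(4\log2-2)(\log|\om|)^2+O(|\log|\om||),\\
\re\del_\xi^2\Si_2(\om,0)&=\re\del_\eta^2\Si_2(\om,0)=0 .
\end{align*}
\end{enumerate}
\end{theorem}

This contains Theorem 2.1 of \cite{FS2}, with the two corrections described
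above. Item 1 clearly holds for $\Si_r-K_r$ as well. In Section
\ref{ssec:temp} we check that $\Si_r$ is also the zero--temperature limit of
the thermal self--energy.

\subsection{Heuristic explanation of the proof}

The propagator fails to be square integrable only by logarithms. Its
derivative with respect to $\de$ or $k_0$ fails to be integrable only by
logarithms. After one line of a skeleton has been differentiated, the other
lines form two spanning trees. Each tree supplies integration variables for
the other, so the differentiated graph is at most logarithmic in $\de$.

A second derivative costs $\de^{-1}$, which just fails to be integrable in
$\de$. Curvature gains a small power of $\de$, provided the integrand has a
factor that vanishes at the Van Hove points. For a spatial derivative this
factor is $\nabla e$. For a frequency derivative at $\bq\notin\overline V$,
momentum conservation supplies one.

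\section{Fermi Surface}\label{sec:FS}

This section proves the convolution estimate that produces the gain.
From now on, $A\lesssim B$ means $A\le c\,(1+|\log\de|)^MB$, where $c$ and
$M$ may depend on the model and on the order, but not on $\de$ or the
momenta. Thus \emph{powers of $\log\de$ are suppressed}. Set
\[
\rho(\bk)=\big(e(\bk)^2+\de^2\big)^{-1/2},\qquad
s(\bk)=\dist(\bk,Z),\qquad \gamma=\frac1{4\nu}.
\]
Note that $s$ is bounded and that $|\nabla e|\lesssim s$.

\subsection{The Fermi curve and its neighbourhood}

\begin{lemma}\label{le:dist}
$\|\rho\|_1\lesssim1$, and
$s(\bk)\rho(\bk)\lesssim(\dist(\bk,S)+\de)^{-1}$.
\end{lemma}

\begin{proof}
The second claim follows from $s(\bk)\dist(\bk,S)\le c|e(\bk)|$.
By compactness, this inequality and the first claim may be checked locally.
Both are clear away from $S$, and near a regular point of $S$, where $e$ is a
coordinate. Near a point of $Z$, the Morse lemma
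\cite[Chapter 6, Lemma 1.1]{H} gives $C^\nu$ coordinates in which $e=xy$.
There $s\le c\max(|x|,|y|)$ and $\dist(\cdot,S)\le c\min(|x|,|y|)$. Moreover
$\rho\le c(|x|+\de)^{-1}(|y|+\de)^{-1}$, whose integral is $\lesssim1$.
\end{proof}

\begin{lemma}\label{le:sigma}
There is a finite positive measure $\sigma$ on $S$ with
$|\hat\sigma(\bx)|\le c(1+|\bx|)^{-1/\nu}$ for $\bx\in\bZ^2$, such that every
ball of radius $t\le2\pi$ centred on $S$ has measure at least $t/c$.
\end{lemma}

\begin{proof}
The coordinates just used show that $S$ is locally a union of one or two
$C^\nu$ curves. By {\bf A2} and compactness, $S$ is a finite union of compact
arcs $t\mapsto(t,h(t))$ or $(h(t),t)$, on each of which some $h^{(j)}$ with
$2\le j\le\nu$ has no zero. Let $\sigma$ be the sum of the measures $\dd t$ on
these arcs. The lower bound holds because each $h$ is Lipschitz.

Consider the phase $\phi(t)=x_1t+x_2h(t)$ on an arc of the first kind; the
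other kind is symmetric. If $|x_1|\ge(1+2\sup|h'|)|x_2|$, then
$|\phi'|\ge|\bx|/c$ and $|\phi''|\le c|\bx|$. One integration by parts gives
$\int\mathrm e^{\I\phi}\dd t=O(|\bx|^{-1})$. Otherwise
$|\phi^{(j)}|\ge|\bx|/c$. We then apply van der Corput's lemma
\cite[Proposition 2.6.7]{G}: for real $\phi\in C^j$ on an interval and
$j\ge2$, one has
$|\int\mathrm e^{\I\phi}\dd t|\le c_j(\inf|\phi^{(j)}|)^{-1/j}$.
\end{proof}

\subsection{The convolution estimate}

Write $g_\pm(\bk)=g(\pm\bk)$.

\begin{proposition}\label{pr:conv}
For a convolution on $\cB$ with at least three factors and any signs,
\[
\|(s\rho)_\pm*\rho_\pm*\dots*\rho_\pm\|_\infty\lesssim\de^{2\gamma-1}.
\]
\end{proposition}

\begin{proof}
Since $\|\rho\|_1\lesssim1$, it is enough to treat three factors. After a
reflection, the first sign is $+$. Let
$\psi(\bk)=(\dist(\bk,0)+\de)^{-2}$, so that $\|\psi\|_1\lesssim1$. Given
$\bk$, put $t=\dist(\bk,S)+\de$. The ball of radius $t$ about a point of $S$
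nearest to $\bk$ contributes at least $(t/c)(2t)^{-2}$ to
$(\psi*\sigma)(\bk)$. Hence $s\rho\lesssim\psi*\sigma$ by Lemma \ref{le:dist},
and it remains to bound $\sigma*\rho_\pm*\rho_\pm$.

Split its Fourier series at $|\bx|=\Lambda\ge1$. Use
$|\hat\rho|\le\|\rho\|_1$ for small $\bx$ and Parseval's identity for large
$\bx$:
\[
\|\sigma*\rho_\pm*\rho_\pm\|_\infty
\lesssim\sum_{\bx\in\bZ^2}\frac{|\hat\rho(\bx)|^2}{(1+|\bx|)^{1/\nu}}
\lesssim\Lambda^{2-1/\nu}\|\rho\|_1^2+\Lambda^{-1/\nu}\|\rho\|_2^2 .
\]
Now $\|\rho\|_2^2\le\de^{-1}\|\rho\|_1$. Take $\Lambda=\de^{-1/2}$.
\end{proof}

\section{Regularity}\label{sec:reg}

In this section we prove the statements that concern all orders. Let
\[
D(k)=\big(k_0^2+e(\bk)^2+\de^2\big)^{1/2}.
\]
Then $D^{-1}\le\rho$, and
\begin{equation}\label{eq:freq}
\int D^{-t}\dd k_0\le c_t\,\rho^{\,t-1}\qquad(t>1).
\end{equation}
By Lemma \ref{le:dist}, $\int D^{-t}\dd k\lesssim1$ for $1<t\le2$, and
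$\int D^{-3}\dd k\lesssim\de^{-1}$.

\subsection{Bounds for a skeleton}

Let $\Gamma$ be a two--legged skeleton with $n\ge2$ vertices. It has $2n-1$
lines. A nonempty proper set $A$ of vertices has at least four legs, so it
spans at most $2|A|-2$ lines. Fix any line $\ell$. By the elementary Lemma
\ref{le:trees}, \emph{the lines other than $\ell$ form two disjoint spanning
trees $T$ and $T'$}. Write $D_a=D(k_a)$, $s_a=s(\bk_a)$ and
\[
P=\prod_aD_a^{-1},\qquad P_T=\prod_{a\notin T}D_a^{-1}.
\]
The line $\ell$ is missing from both trees, and every other line from exactly
one. Therefore
\begin{equation}\label{eq:split}
D_\ell^{-1}P=P_T\,P_{T'} .
\end{equation}

Let $m$ be a line on the path in $T$ between the external legs. Denote by
$\mathcal C(m)$ the set of lines of $\Gamma$ that join the two components of
$T\setminus\{m\}$. Its only member in $T$ is $m$. Each component has at least
four legs, exactly one of which is external. Hence
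\begin{equation}\label{eq:cut}
|\mathcal C(m)|\ge3,\qquad \bq=\sum_{b\in\mathcal C(m)}\pm\bk_b .
\end{equation}

\begin{proposition}\label{pr:graph}
For $\ell$ and $m$ as above and $b\in\mathcal C(m)$,
\begin{align}
\int P\dd\mu_q+\int D_\ell^{-1}P\dd\mu_q&\lesssim1,\label{eq:basic}\\
\int s_b\,D_m^{-1}D_\ell^{-1}P\dd\mu_q&\lesssim\de^{\gamma-1}.\label{eq:gain}
\end{align}
\end{proposition}

\begin{proof}
In the coordinates given by $T$,
\[
\int P_T^{\,t}\dd\mu_q=\Big(\int D^{-t}\dd k\Big)^n\lesssim1\qquad(1<t\le2),
\]
and the same holds for $T'$. By \eqref{eq:split} and Cauchy--Schwarz,
$\int(D_\ell^{-1}P)^{t/2}\dd\mu_q\lesssim1$. The case $t=2$ bounds the second
term of \eqref{eq:basic}. Considering the line with the smallest $D_\ell$
shows that $P\le\sum_\ell(D_\ell^{-1}P)^{1-1/(2n)}$. So the case $t=2-1/n$
bounds the first term.

By \eqref{eq:split} and Cauchy--Schwarz again, the square of the left side of
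\eqref{eq:gain} is at most
\[
\int s_b^2\,D_m^{-1}P_T^2\dd\mu_q\;\cdot\;\int D_m^{-1}P_{T'}^2\dd\mu_q .
\]
Since $m\notin T'$, the second factor equals
$\int D^{-3}\dd k\,(\int D^{-2}\dd k)^{n-1}\lesssim\de^{-1}$.
In the first, use $s_b^2D_m^{-1}\lesssim s_b\,\rho(\bk_m)$ and integrate the
free frequencies of $T$ by \eqref{eq:freq}. This leaves
\[
\int s_b\,\rho(\bk_m)\prod_{a\notin T}\rho(\bk_a)\dd\bk_a .
\]
Each line $a\notin\mathcal C(m)$ in the product contributes $\|\rho\|_1$.
By \eqref{eq:cut}, the rest is a convolution as in Proposition \ref{pr:conv},
evaluated at $\bq$. So the first factor is $\lesssim\de^{2\gamma-1}$.
\end{proof}

\subsection{The derivatives of the self--energy}

We omit the superscript $\de$. The symbol $\del$ stands for either
$\del_\de$ or the frequency derivative $\del_0$.

\begin{proposition}\label{pr:ind}
In every order, the derivatives below exist, are continuous in $\de>0$ and the
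momentum, and obey
\begin{gather}
|G_r|\lesssim D^{-1},\qquad|\del G_r|\lesssim D^{-2},\qquad
|\nabla G_r|\lesssim\big(sD^{-1}+\de^{\gamma-1}\big)D^{-1},\label{eq:G}\\
|\Si_r|+|\del\Si_r|\lesssim1,\qquad
|\nabla\Si_r|+|\nabla\del\Si_r|\lesssim\de^{\gamma-1},\label{eq:S}\\
\dist(\bq,V)\,|\del_0\del_\de\Si_r(q)|\lesssim\de^{\gamma-1}.\label{eq:V}
\end{gather}
\end{proposition}

\begin{proof}
On the support of $G_0=C$, $|z|$ is comparable to $D$. Where $\chi'\ne0$,
so is $\de$. Together with $|\nabla e|\lesssim s$, this gives \eqref{eq:G}
for $r=0$. We now alternate two steps.

\medskip\noindent{\bf From $G$ to $\Si$.}
Assume the proposition in all orders below $r$. By \eqref{eq:skel}, $\Si_r$
is a finite sum of terms
\[
F(q)=\int W\prod_ag_a(k_a)\dd\mu_q ,
\]
where each $g_a$ is one of $G_0,\dots,G_{r-1}$.

Suppose first that $n\ge2$. By \eqref{eq:G} and \eqref{eq:basic},
$|F|\lesssim1$ and $|\nabla F|\lesssim\de^{\gamma-1}$. Here and below,
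dominated convergence justifies differentiation under the integral and gives
continuity, because $D$ changes by a bounded factor when $k$ and $\de$ move by
less than $\de/2$.

By the product rule, $\del F$ is a sum of terms $\pm F_\ell$, where $F_\ell$
is $F$ with $g_\ell$ replaced by $\del g_\ell$. By \eqref{eq:basic},
$|F_\ell|\lesssim1$. To differentiate $F_\ell$ again, write it in the
coordinates of the tree $T$ chosen above for this $\ell$. Then $q$ does not
flow through $\ell$, and no line is differentiated twice. A gradient acts on
$W$ or on a line $m$ of the path in $T$. So \eqref{eq:basic}, and
\eqref{eq:gain} with $b=m$, give
\[
|\nabla F_\ell|\lesssim
\int\Big(\de^{\gamma-1}+\sum_ms_mD_m^{-1}\Big)D_\ell^{-1}P\dd\mu_q
\lesssim\de^{\gamma-1}.
\]
Since $V$ is a group containing $Z$, \eqref{eq:cut} implies
$\dist(\bq,V)\le\sum_{b\in\mathcal C(m)}s_b$. Hence
\[
\dist(\bq,V)\,|\del_0F_\ell|\lesssim\sum_m\sum_{b\in\mathcal C(m)}
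\int s_b\,D_m^{-1}D_\ell^{-1}P\dd\mu_q\lesssim\de^{\gamma-1}.
\]

If $n=1$, then $F=\int W(\bq,\bk)G_{r-1}(k)\dd k$ does not depend on $q_0$,
and $|\del_\de F|+|\nabla\del_\de F|\lesssim\int D^{-2}\dd k\lesssim1$.
It remains to see that $\int G_{r-1}\dd k_0$ is bounded at $\de=1$. For $r>1$
this holds because each term of $G_{r-1}$ has at least two factors $C$, and
its other factors are bounded. For $r=1$, either $C$ has compact support, or
it differs by $O(D^{-2})$ from $(\I k_0-1)^{-1}$, whose integral against
$\mathrm e^{\I k_00+}$ exists. This proves \eqref{eq:S} and \eqref{eq:V}.

\medskip\noindent{\bf From $\Si$ to $G$.}
Assume \eqref{eq:S} in all orders $j\le r$. Since
$\Si_j-K_j=\int_0^{k_0}\del_0\Si_j$ and $|k_0|\le D$,
\[
|\Si_j-K_j|\lesssim D,\qquad|\del(\Si_j-K_j)|\lesssim1,\qquad
|\nabla(\Si_j-K_j)|\lesssim\de^{\gamma-1}D .
\]
Thus $Y_j=(\Si_j-K_j)C$ satisfies
\begin{equation}\label{eq:Y}
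|Y_j|\lesssim1,\qquad|\del Y_j|\lesssim D^{-1},\qquad
|\nabla Y_j|\lesssim sD^{-1}+\de^{\gamma-1}.
\end{equation}
By \eqref{eq:dyson}, $G_r$ is a finite sum of products
$CY_{j_1}\cdots Y_{j_p}$, and \eqref{eq:G} follows.
\end{proof}

\begin{proof}[Proof of item 1 of Theorem \ref{th:main}]
The function $\de^{\gamma-1}(1+|\log\de|)^M$ is integrable on $(0,1]$.
Integrate \eqref{eq:S} in $\de$, starting from $\de=1$. This shows that
$\Si_r^\de$ and $\nabla\Si_r^\de$ converge uniformly to bounded continuous
functions. By \eqref{eq:V}, $\del_0\Si_r^\de$ converges uniformly on every set
where $\dist(\bq,V)$ is bounded away from zero. This is item 1.

Setting $q_0=0$ shows that $K_r^\de$ converges in $C^1$. Reversing all
frequencies conjugates $C^\de$ and therefore, by induction, $\Si_r^\de$ and
$G_r^\de$. So $K_r^\de$ is real.
\end{proof}

When $U$ has compact support, these bounds also hold for $C^2$ vertex
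functions that depend on frequency and spin. Indeed $D$ is then bounded on the
support of each $g_a$, so $|g_a|\lesssim D^{-2}$. A term in which $\del_0$ acts
on $W$ is therefore estimated like $F_\ell$, for any $\ell$.

\subsection{The Green functions}

The two--point function converges locally in $L^1$ by \eqref{eq:G}, and its
amputated version by \eqref{eq:S} and \eqref{eq:Y}.

Let $\Gamma$ be a skeleton with $2p\ge4$ external legs. Add a path of $p$ new
vertices, attach two legs of $\Gamma$ to each of them, and put an external leg
at each end of the path. The resulting graph $\Gamma^+$ is a two--legged
skeleton. To see this, note that a nonempty set of old vertices still has at
least four legs. A proper set containing a new vertex has at least two legs
along the path, counting the external ones. It has a third, because $\Gamma^+$
stays connected without the lines of the path. By parity it has a fourth.

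The measure $\mu_0$ of $\Gamma^+$ integrates over the loop momenta and the
independent external momenta of $\Gamma$. Restrict the latter to a compact
set $X$. The momenta on the path are then bounded, so $1\lesssim D_a^{-1}$ for
its lines. Let $F^\de$ be the value of $\Gamma$ with some $G_j$ on each line
and leg. By \eqref{eq:G}, and \eqref{eq:basic} for $\Gamma^+$,
\[
\|F^\de\|_{L^1(X)}+\|\del_\de F^\de\|_{L^1(X)}
\lesssim\int\Big(1+\sum_\ell D_\ell^{-1}\Big)P\dd\mu_0\lesssim1 .
\]
Hence $F^\de$ converges in $L^1(X)$. An amputated leg carries $1$ or a product
of $Y_j$'s. By \eqref{eq:Y}, these obey the first two bounds of \eqref{eq:G}
on $X$, so the same argument applies. This completes the proof of the
all--order statements of Theorem \ref{th:main}.

\subsection{The zero--temperature limit}\label{ssec:temp}

At inverse temperature $\beta$, fix a spanning tree for each skeleton and
replace the integrals over its free frequencies by sums over
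$\frac\pi\beta(2\bZ+1)$. This defines $\Si_r^{\beta,\de}(q)$ for all real
$q_0$. For $\de=\pi/\beta$, the cutoff $\chi$ equals $1$ at every Matsubara
frequency. So $\Si_r^{\beta,\pi/\beta}$ is the thermal self--energy,
interpolated between these frequencies.

Let $\pi/\beta\le\de\le1$. For any spanning tree, each free frequency runs
over a translate of $\frac{2\pi}\beta\bZ$, and $D$ changes by a bounded factor
in one step. Thus \eqref{eq:freq} holds for the sums, and the proofs of
Propositions \ref{pr:graph} and \ref{pr:ind} apply uniformly in $\beta$.
The one change is that only shifts of $q_0$ by multiples of $2\pi/\beta$ can be
rerouted. In \eqref{eq:V}, $\del_0$ therefore becomes the difference quotient
with that step, as in \cite[Section 2.2]{FS2}. The mean value theorem bounds
it by the same integrals.

It follows that
$\Si_r^{\beta,\pi/\beta}-\Si_r^{\beta,\de}=O(\de^{\gamma/2})$ uniformly in
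$\beta$. The same holds for the gradient and, off $\overline V$, for the
difference quotient. At fixed $\de$ the sums are Riemann sums. By dominated
convergence and induction on $r$, $\Si_r^{\beta,\de}$ and its first momentum
derivatives tend locally uniformly to those of $\Si_r^\de$. Let
$\beta\to\infty$ and then $\de\to0$. The thermal self--energy, its gradient
and its difference quotient tend to $\Si_r$, $\nabla\Si_r$ and, off
$\overline V$, $\del_0\Si_r$.

\section{Singularities}\label{sec:sing}

We now prove item 2 of Theorem \ref{th:main}. This section is independent of
the previous two.

\subsection{Preparations}

Reversing all the $y_i$, or all the $x_i$, changes the sign of each $E_i$.
It exchanges $f_i$ and $1-f_i$, so it fixes $N$, and it sends $R$ to
$-\overline R$. Hence $\re\Si_2^\beta(\om,\bq)=0$ whenever $\eta=0$ or
$\xi=0$. This proves the last line of item 2.

For the other two lines, set $\bq=0$ and let $\Omega\subset Q\times Q$ be the
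set where $(E_1,E_2,E_3)$ has signs $(+,-,+)$ or $(-,+,-)$. As
$\beta\to\infty$, $N$ tends boundedly and almost everywhere to the indicator
of $\Omega$.

\begin{lemma}\label{le:limit}
For $\om\ne0$,
\[
\del_\om\Si_2(\om,0)=-\I\int_\Omega R^2,\qquad
\del_\xi\del_\eta\Si_2(\om,0)=\int_\Omega\big(R^2+2E_1R^3\big).
\]
\end{lemma}

\begin{proof}
The first formula follows by dominated convergence. For the second, let a
prime denote $\del/\del E_1$, and put $g(E)=Ef'(E)$. We have $R'=R^2$ and
$N'=f'(E_1)(f_3-f_2)$, so
\begin{align*}
\del_\xi\del_\eta(NR)&=\big(E_1(NR)'\big)'\\
&=N(R^2+2E_1R^3)+2g(E_1)(f_3-f_2)R^2+g'(E_1)(f_3-f_2)R .
\end{align*}
The first term gives the stated limit. The function $g$ is bounded uniformly
in $\beta$ and tends pointwise to $0$, which disposes of the second term.

The integral of the third is $\int g'(e(\bk_1))H(\bk_1)\dd\bk_1$, where
\[
H(\bk_1)=\int1_Q(\bk_2)1_Q(\bk_3)(f_3-f_2)R\dd\bk_2,
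\qquad\bk_3=-\bk_1-\bk_2 .
\]
The function $H$ is supported in $2Q$, and $H(0)=0$. On each line parallel to
an axis, $f\circ e$ is monotone, so $1_Q$ and $1_Q\cdot(f\circ e)$ have
variation at most $2$ there. Their translates are thus Lipschitz in $L^1$, and
$H$ is Lipschitz uniformly in $\beta$. Consequently the vector field
$A=H\nabla e/|\nabla e|^2$ is bounded, and $|\dv A|\le c/|\bk_1|$ with $c$
independent of $\beta$. Integration by parts and dominated convergence give
\[
\int g'(e)H=\int A\cdot\nabla(g\circ e)=-\int g(e)\dv A\longrightarrow0 .
\qedhere
\]
\end{proof}

\subsection{The two coefficients}

Among three nonzero numbers with sum zero, exactly one differs in sign from
the other two. Call its index \emph{exceptional}. Up to a null set, $\Omega$
is the set where the exceptional indices of $(x_1,x_2,x_3)$ and
$(y_1,y_2,y_3)$ are $1$ and $3$, in either order. Fixing the order and the two
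overall signs divides $\Omega$ into eight pieces. The maps $x\to-x$, $y\to-y$
and $x\leftrightarrow y$ permute them transitively, and preserve $\re R^2$ and
$\re E_1R^3$. One piece is
\[
(x_1,x_2,x_3)=a\,(1,\,u-1,\,-u),\qquad(y_1,y_2,y_3)=b\,(w,\,1-w,\,-1),
\]
with $0<u,w,b<1$ and $0<a<L$, where $L=1/\max(u,1-u)\in[1,2]$. Its volume
element is $ab\dd a\dd b\dd u\dd w$. With $t=ab$ and
$\kappa=1+uw\in[1,2]$,
\[
E_1=wt,\qquad R=-(\kappa t-\I\om)^{-1}.
\]
The image of $ab\dd a\dd b$ under $t=ab$ is $t\log(L/t)\dd t$ on $(0,L)$.
Hence
\[
\re\int_\Omega R^2=8\re\iint J_2\dd u\dd w,\qquad
\re\int_\Omega2E_1R^3=-8\re\iint2w\,J_3\dd u\dd w,
\]
where
\[
J_n=\int_0^L\frac{t^{n-1}\log(L/t)}{(\kappa t-\I\om)^n}\dd t .
\]
The range $t\le|\om|$ contributes $O(|\log|\om||)$ to $J_n$. For $t\ge|\om|$,
\[
t^{n-1}(\kappa t-\I\om)^{-n}=\kappa^{-n}t^{-1}+O(|\om|t^{-2}).
\]
So $J_n=\frac12\kappa^{-n}(\log|\om|)^2+O(|\log|\om||)$, uniformly in $u$ and
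$w$. Finally,
\begin{align*}
\iint\frac{\dd u\dd w}{(1+uw)^2}&=\int_0^1\frac{\dd w}{1+w}=\log2,\\
\iint\frac{2w\dd u\dd w}{(1+uw)^3}
&=\int_0^1\Big(1-\frac1{(1+w)^2}\Big)\dd w=\frac12 .
\end{align*}
Thus the coefficients of $(\log|\om|)^2$ in $\re\int_\Omega R^2$ and
$\re\int_\Omega2E_1R^3$ are $4\log2$ and $-2$. With Lemma \ref{le:limit}, this
completes the proof of Theorem \ref{th:main}. \qed

\section{Interpretation}

The asymmetry found in \cite{FS2} can be read off from the weight $s_b$ in
\eqref{eq:gain}. A spatial derivative produces this weight by itself, whereas
a frequency derivative has to pay $\dist(\bq,V)^{-1}$ for it. The actual
growth near $\overline V$ is much slower than this price suggests. Use
\eqref{eq:S} at $\de=\min\{1,\dist(\bq,V)^{2/\gamma}\}$ and integrate
\eqref{eq:V} over smaller cutoffs. The result is
\[
|\del_0\Si_r(q)|\le c_r\big(1+|\log\dist(\bq,V)|\big)^{M_r}.
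\]

The integral $\int_\Omega2E_1R^3$ is called $\zeta_{12}$ in the proof of
\cite[Lemma 5.2]{FS2}. In the arXiv version it is evaluated through a bracket
$[\,\cdots]_{\eta=0}^{\eta=1}$, and the lower endpoint is entered without its
minus sign. This accounts for the $+2$ there in place of $-2$. The mixed
derivative still diverges with a positive coefficient. That coefficient is,
however, smaller than the one for the frequency derivative, which reverses the
comparison made in \cite[Section 6.2]{FS2}.

\appendix

\section{Tree Lemma}

This is a special case of the theorem of Tutte and Nash-Williams \cite{T,NW}.
We give the familiar proof by removal of a vertex of low degree. Multiple
lines are allowed.

\begin{lemma}\label{le:trees}
Suppose that a graph has $n$ vertices and $2n-2$ lines, and that each nonempty
set $A$ of vertices spans at most $2|A|-2$ lines. Then its lines form two
disjoint spanning trees.
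\end{lemma}

\begin{proof}
We use induction on $n$; the case $n=1$ is trivial. Suppose that some $A$ with
$1<|A|<n$ spans exactly $2|A|-2$ lines. The graph on $A$, and the graph
obtained by shrinking it to a point, both satisfy the hypothesis. Joining
their trees in pairs proves the claim.

Otherwise every such $A$ spans at most $2|A|-3$ lines. The mean degree is less
than $4$, so some vertex $v$ has degree at most $3$. The hypothesis, applied
to the other vertices, shows that its degree is at least $2$. If it is $2$,
delete $v$, apply the induction hypothesis, and give one line at $v$ to each
tree. If it is $3$, then $v$ has two distinct neighbours $v',v''$, since a
pair of vertices spans at most two lines. Delete $v$ and add a line $v'v''$.
The new graph satisfies the hypothesis. In the tree that contains the added
line, replace it by $v'v$ and $vv''$. Give the third line at $v$ to the other
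tree.
\end{proof}

\section{The Imaginary Part of the Pure Second Derivative}\label{app:im}

This appendix is not needed for Theorem \ref{th:main}. It shows that the last
line of item 2 cannot be extended to a logarithmic bound on the full
derivative.

\begin{proposition}
In the model case,
$\displaystyle\lim_{\om\to0}\om\im\del_\xi^2\Si_2(\om,0)\ge3-4\log2>0$.
\end{proposition}

\begin{proof}
Let $\varphi(E)=(\om^2+E^2)^{-1}$. At $\eta=0$,
\[
\im\Si_2^\beta=-\om\int_QI_\beta(\xi)\dd y_2\dd y_3,\qquad
I_\beta(\xi)=\int_QN\varphi(E_1-E_2+E_3)\dd x_2\dd x_3 .
\]
We may assume that all $y_i\ne0$.

\medskip\noindent{\bf The limit $\beta\to\infty$.}
Fix $\om$. We claim that $I_\beta''(0)$ is bounded uniformly in $\beta$ and
$y$, and tends to the mean of $I_\infty''(0+)$ and $I_\infty''(0-)$. Write
$N=f_2(1-f_3)+f_1f_3-f_1f_2$. In the first term $\xi$ enters only through
$\varphi$, and the claim is clear. In the term $f_1f_j$, use the variables
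$x_j$ and $X=x_2+x_3$. It becomes $\int f((\xi-X)y_1)H(X,\xi)\dd X$, with
\[
H(X,\xi)=\int_{|x_j|\le1,\ |X-x_j|\le1}f_j\,\varphi\dd x_j .
\]
After one integration by parts, its second derivative at $\xi=0$ is
\[
\int f(-Xy_1)\,\del_\xi^2H\dd X
+\int y_1f'(Xy_1)\,(2\del_\xi H+\del_XH)\dd X .
\]
The derivatives of $H$ shown here are uniformly bounded and vanish for
$|X|>2$. As $\beta\to\infty$, the $\xi$--derivatives converge uniformly in
$X$. The $X$--derivative converges uniformly on $0<|X|<\frac12$, to a function
with one--sided limits at $0$. Up to sign, $y_1f'(Xy_1)$ is an even
approximate delta function, so it selects the mean of these two limits.
Differentiating at $\beta=\infty$ and letting $\xi\to0\pm$ gives the same
expression with one limit or the other. This proves the claim.

\medskip\noindent{\bf The limit $\om\to0$.}
Let $j$ be the exceptional index of $(y_1,y_2,y_3)$. If $j=2$, then $N=1$
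exactly when all $x_i$ have the same sign. This is a triangle of area
$\xi^2/2$ that shrinks to the origin, so $I_\infty''(0\pm)=\om^{-2}$. The
corresponding $(y_2,y_3)$ fill a set of area $1$.

Otherwise let $\{i,j\}=\{1,3\}$, $|y_j|=b$ and $|y_i|=bw$, with $0<w<1$. Then
$I_\infty(\xi)=J(\xi)+J(-\xi)$, where $J(\xi)$ is the integral of
\[
\varphi(bh),\qquad h=x_2+(1+w)x_j-w\xi,
\]
over $x_2,x_j>0$, $x_2+x_j>\xi$, $|x_2|,|x_3|\le1$. Take $\xi$ small and of
fixed sign. The part $h\ge\frac12$ of this region is a polygon whose vertices
move affinely with $\xi$, at bounded speed. It contributes
$O((\om^2+b^2)^{-1})$ to $J''(0\pm)$, and this has integral $O(|\log|\om||)$
over $y$. The part $h<\frac12$ contributes to $J(\xi)$ the amount
\[
\int_{-w\xi}^{1/2}\frac{h+w\xi}{1+w}\,\varphi(bh)\dd h,
\]
less, when $\xi>0$, the integral over the corner $x_2+x_j<\xi$, whose area is
$\xi^2/2$. Its contribution to $J''(0+)+J''(0-)$ is therefore
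$\om^{-2}\big(\frac{2w^2}{1+w}-1\big)$. Altogether,
\[
\lim_{\om\to0}\om\im\del_\xi^2\Si_2(\om,0)
=-1+\int_{Q\cap\{j\ne2\}}\Big(1-\frac{2w^2}{1+w}\Big)\dd y_2\dd y_3 .
\]
The integrand is nonnegative, and its mean over $0<w<1$ is $2-2\log2$. For
each of $j=1$ and $j=3$, the set $b\le1$ lies in $Q$, has area $1$, and has
$w$ uniformly distributed. So the limit is at least $-1+2(2-2\log2)$.
\end{proof}

\end{document}
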